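\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\let\phi=\varphi

\title{\scshape A Short Proof of the Infinitesimal Freeness of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurrola-Viramontes and Mingo found the real infinitesimal free cumulants of independent complex Wigner matrices and their transposes, and deduced asymptotic real infinitesimal freeness. We give a short proof of their theorem. When a mixed moment is expanded in classical cumulants of the entries, a block consisting of two neighbouring factors can be removed by an exact identity. Once no such block is left, only two partitions contribute at order $1/N$. These two facts give both the cumulants and the freeness.
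\end{abstract}

\section{Introduction}

The semi-circle law of Wigner \cite{w} depends on the entries of the matrix only through the off-diagonal variance. The same is true of the joint limit law of independent Wigner matrices, which Dykema \cite{d} showed to be that of a free family. The term of order $1/N$, called the infinitesimal law, also depends on the diagonal variance and on a fourth moment. For one matrix it was computed by Khorunzhy, Khoruzhenko and Pastur \cite{kkp} and by Enriquez and M\'enard \cite{em}.

For several matrices one wants a rule that produces the joint infinitesimal law from the individual ones. Mingo \cite{m} showed that the infinitesimal freeness of \cite{bs,fn} fails for independent GOE matrices, and described their $1/N$ term by non-crossing annular pairings. C\'ebron and Mingo \cite{cm} then introduced real infinitesimal freeness and its cumulants. Recently Gurrola-Viramontes and Mingo \cite[Thm.~1.4]{gm} proved that independent Wigner matrices obey this rule and computed their cumulants. Related results for covariance matrices are due to Mu\~noz George and Tseng \cite{mt}.

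The proof in \cite{gm}, the only one known to us, sorts the terms of a trace according to which indices are equal. It classifies the resulting double trees and unicyclic graphs. The requirement that indices be distinct creates extra terms of order $1/N$, which are cancelled using a map that merges vertices. Finally, a bijection matches the non-orientable graphs with annular pairings.

We expand in classical cumulants of the entries and leave the indices unrestricted. A block made of two neighbouring factors can then be summed out exactly, for every $N$ (Lemma~\ref{lem:remove}). If there is no such block, the only walks that matter go twice around a cycle (Lemma~\ref{lem:reduced}). Comparing with a Gaussian family becomes an induction whose step is the Leibniz rule, and for the Gaussian family the annular pairings appear directly through their defining equation. Thus there are no trees to classify, no terms to cancel, and no bijection with graphs to construct. The same two lemmas let us check real infinitesimal freeness on moments. So we also dispense with the cumulant criterion \cite[Thm.~7.1]{cm} used in \cite{gm}, which rests on a formula for cumulants with products as entries.

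The tools are known ones. Cumulants of the entries are used in \cite{kkp} for resolvents and in \cite{mm} for fluctuations of traces. Lemma~\ref{lem:remove} is an exact form of the familiar removal of a leaf; compare \cite[\S4.1]{gm}. Lemma~\ref{lem:gauss} is the GOE calculation of \cite[\S3]{m} with weights attached, and we repeat it for completeness. The reduction to walks that never turn back, and the use of Chebyshev polynomials or Wick products to achieve it, are in the spirit of \cite{s,fs,kms}. For a GUE matrix and its transpose, the product in Lemma~\ref{lem:reduced} appears in \cite[Thm.~5.1]{pst}.

\subsection{Wigner matrices}

\begin{definition}
A \emph{Wigner matrix} is a self-adjoint random matrix $W=N^{-1/2}(W_{ab})_{a,b=1}^N$ whose entries $W_{ab}$, $a\le b$, are independent and centred, with moments of all orders. The diagonal entries share one law, the entries above the diagonal share another, and neither law depends on $N$. We put
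\[
\sigma^2=\E|W_{12}|^2,\qquad r^2=\E[W_{12}^2],\qquad s^2=\E[W_{11}^2].
\]
As in \cite{gm}, the number $r^2$ is assumed to be real; it may be negative.
\end{definition}

\subsection{Statement of results}

\begin{notation}
Fix independent Wigner matrices $\{W_j\}_{j\in J}$, whose laws may depend on $j$. Let $\cA$ be the algebra of complex polynomials in the non-commuting \emph{letters} $w_j,w_j^t$ ($j\in J$). It has a linear involution $t$ that exchanges $w_j$ with $w_j^t$ and reverses products. We call $j$ the \emph{colour} of these two letters, and write $\cA_j$ for the unital algebra they generate. For $a\in\cA$ let
\[
\phi_N(a)=\E\big[\tr a(W_j,W_j^t:j\in J)\big],
\]
where $\tr$ is the normalized trace. For a letter $x$, let $x(a,b)$ be $\sqrt N$ times the $(a,b)$ entry of the corresponding matrix. Thus $x^t(a,b)=x(b,a)=\overline{x(a,b)}$. Classical cumulants are denoted by $k_n$.
\end{notation}

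\begin{theorem}[Gurrola-Viramontes and Mingo]\label{thm:main}
There are linear functionals $\phi,\phi'$ on $\cA$ such that $\phi_N(a)=\phi(a)+N^{-1}\phi'(a)+O(N^{-3/2})$ for each $a\in\cA$. They have the following properties.
\begin{enumerate}
\item[$(i)$] The free cumulants and real infinitesimal free cumulants of the letters are
\begin{align*}
\kappa_2(x,y)&=\E[x(1,2)\,y(2,1)],\\
\kappa_2'(x,y)&=\E[x(1,1)\,y(1,1)]-\kappa_2(x,y)-\kappa_2(x,y^t),\\
\kappa_4'(x_1,x_2,x_3,x_4)&=\re k_4\big(x_1(1,2),x_2(2,1),x_3(1,2),x_4(2,1)\big),
\end{align*}
and every other $\kappa_n$ and $\kappa_n'$ is zero on letters. In particular $\{w_j,w_j^t\}_{j\in J}$ is a semi-circular family.
\item[$(ii)$] The algebras $\{\cA_j\}_{j\in J}$ are real infinitesimally free.
\item[$(iii)$] If $r^2=0$ for every $W_j$, then all the letters $w_j,w_j^t$ $(j\in J)$ are free.
\end{enumerate}
\end{theorem}

\begin{remark}
For a single matrix this gives $\kappa_2(w,w)=\sigma^2$, $\kappa_2(w,w^t)=r^2$, $\kappa_2'(w,w)=\kappa_2'(w,w^t)=s^2-\sigma^2-r^2$ and $\kappa_4'(w,w,w,w)=\E|W_{12}|^4-2\sigma^4-r^4$.
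\end{remark}

\subsection{Outline of the paper}

The definitions are recalled in \textbf{\S2}, and the two basic lemmas are proved in \textbf{\S3}. From them we obtain the expansion and part $(i)$ in \textbf{\S4}, and parts $(ii)$ and $(iii)$ in \textbf{\S5}. We close with two remarks in \textbf{\S6}.

\section{Preliminaries}

\subsection{Partitions and permutations}

Let $\PP(n)$ and $\NC(n)$ be the partitions and the non-crossing partitions of $[n]=\{1,\dots,n\}$, and let $1_n$ be the partition with one block. We identify a pairing with the involution having the same pairs, and write $\#$ for the number of cycles of a permutation. On $[\pm n]=\{\pm1,\dots,\pm n\}$ let
\[
\gamma=(1,2,\dots,n),\qquad \delta(u)=-u,\qquad \Gamma=\gamma\delta\gamma^{-1}\delta,
\]
where permutations of $[n]$ fix the negative points. The two cycles of $\Gamma$ consist of the positive and the negative points.

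We use Euler's formula in its standard form (see \cite[\S3]{m}). If permutations $\rho,\tau$ of a set with $d$ elements generate a transitive group, then
\begin{equation}\label{eq:euler}
\#(\rho)+\#(\rho^{-1}\tau)+\#(\tau)=d+2-2g
\end{equation}
for an integer $g\ge0$. When $\rho$ is a pairing of $[n]$ and $\tau=\gamma$, we have $g=0$ exactly when $\rho$ is non-crossing.

The set $S^\delta_{\NC}(n,-n)$ consists of the permutations $\rho$ of $[\pm n]$ such that $\rho\delta$ is a pairing, some cycle of $\rho$ contains points of both signs, and $\#(\rho)+\#(\rho^{-1}\Gamma)=2n$. The last condition says that $g=0$ for the pair $\rho,\Gamma$.

\subsection{Real infinitesimal freeness}

Let $\phi,\phi'$ be tracial, $t$-invariant linear functionals on $\cA$ with $\phi(1)=1$ and $\phi'(1)=0$. Their \emph{free cumulants} $\kappa_n$ and \emph{real infinitesimal free cumulants} $\kappa_n'$ are defined recursively by
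\begin{equation}\label{eq:mc}
\begin{aligned}
\phi(a_1\cdots a_n)&=\sum_{\pi\in\NC(n)}\kappa_\pi,\\
\phi'(a_1\cdots a_n)&=\sum_{\pi\in\NC(n)}\partial\kappa_\pi+\sum_{\rho\in S^\delta_{\NC}(n,-n)}\kappa_{\rho/2};
\end{aligned}
\end{equation}
see \cite{cm} and \cite[\S2.4]{gm}. Here $\kappa_\pi=\prod_{B\in\pi}\kappa_{|B|}(a_u:u\in B)$, and $\partial\kappa_\pi$ is the sum of the products obtained by changing one factor from $\kappa$ to $\kappa'$. The cycles of $\rho$ come in pairs $(u_1,\dots,u_l)$, $(-u_l,\dots,-u_1)$. The product $\kappa_{\rho/2}$ has one factor $\kappa_l(a_{u_1},\dots,a_{u_l})$ for each such pair, where $a_{-u}=a_u^t$.

Consider elements $a_l\in\cA_{j_l}$, $1\le l\le p$, which are \emph{centred}, meaning $\phi(a_l)=0$. They are \emph{alternating} if $j_l\ne j_{l+1}$ for $l<p$, and \emph{cyclically alternating} if also $j_p\ne j_1$. The algebras are \emph{free} if $\phi(a_1\cdots a_p)=0$ for all centred alternating elements. They are \emph{real infinitesimally free} if they are free and all centred cyclically alternating elements satisfy
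\begin{equation}\label{eq:rule}
\phi'(a_1\cdots a_p)=
\begin{cases}
\prod_{l=1}^q\phi(a_la_{l+q}^t)&\text{if }p=2q,\\
0&\text{if $p$ is odd.}
\end{cases}
\end{equation}
This is the form that the definition in \cite{cm,gm} takes when $\phi$ and $\phi'$ are tracial \cite[Prop.~3.4]{cm}.

\section{Basic calculations: removing neighbouring pairs}

Until the end of \S4, the symbols $\kappa_n$ and $\kappa_n'$ stand for the values listed in Theorem~\ref{thm:main}$(i)$. We shall show that these values satisfy \eqref{eq:mc}.

Since $r^2$ is real, we have $\kappa_2(x,y)=\kappa_2(y,x)=\kappa_2(x^t,y^t)$, and for all indices $a,b,c,d$,
\begin{equation}\label{eq:cov}
\begin{split}
\E[x(a,b)\,y(c,d)]={}&\kappa_2(x,y)\one_{a=d,\,b=c}+\kappa_2(x,y^t)\one_{a=c,\,b=d}\\
&+\kappa_2'(x,y)\one_{a=b=c=d}.
\end{split}
\end{equation}
Putting $c=b$ and summing over $b$ gives
\begin{gather}
\frac1N\sum_{b=1}^N\E[x(a,b)\,y(b,d)]=\one_{a=d}\,\phi_N(xy),\label{eq:sum}\\
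\phi_N(xy)=\kappa_2(x,y)+N^{-1}\big(\kappa_2(x,y^t)+\kappa_2'(x,y)\big).\label{eq:two}
\end{gather}

Fix letters $x_1,\dots,x_n$, and read positions modulo $n$. The classical moment-cumulant formula gives $\phi_N(x_1\cdots x_n)=\sum_{\pi\in\PP(n)}T_\pi$, where
\begin{equation}\label{eq:T}
T_\pi=N^{-1-n/2}\sum_{i\in[N]^n}\ \prod_{B\in\pi}k_{|B|}\big(x_u(i_u,i_{u+1}):u\in B\big).
\end{equation}
For $n=0$ we put $T_\varnothing=1$.

\begin{definition}
A \emph{neighbouring pair} of $\pi$ is a two-element block $\{u,u+1\}$, with $\{n,1\}$ allowed. A non-empty partition without one is \emph{reduced}. For $m\ge2$, let $\omega_m$ be the reduced pairing of $[2m]$ with blocks $\{u,u+m\}$.
\end{definition}

\begin{lemma}\label{lem:remove}
Suppose $\{u,u+1\}$ is a neighbouring pair of $\pi$. Let $\hat\pi$ be the partition formed by the other blocks, attached to the word with $x_u$ and $x_{u+1}$ deleted. Then
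\[
T_\pi=\phi_N(x_ux_{u+1})\,T_{\hat\pi}.
\]
\end{lemma}

\begin{proof}
This is clear for $n=2$. For $n>2$, the index $i_{u+1}$ occurs only in the factor $\E[x_u(i_u,i_{u+1})\,x_{u+1}(i_{u+1},i_{u+2})]$. By \eqref{eq:sum}, summing over it gives $N\phi_N(x_ux_{u+1})\one_{i_u=i_{u+2}}$. What remains is the sum defining $T_{\hat\pi}$.
\end{proof}

\begin{lemma}\label{lem:reduced}
If $\pi$ is reduced, then
\[
T_\pi=O(N^{-3/2})+\frac1N
\begin{cases}
\prod_{u=1}^m\kappa_2(x_u,x_{u+m}^t)&\text{if }\pi=\omega_m,\\
\kappa_4'(x_1,x_2,x_3,x_4)&\text{if }\pi=1_4,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The entries are centred, so we may assume that $\pi$ has no singleton. Then $n\ge3$. View $i$ as a closed walk whose step $u$ uses the edge $\{i_u,i_{u+1}\}$. A cumulant vanishes when its arguments split into two independent groups. So in a non-zero summand of \eqref{eq:T}, all steps in a block use the same edge. In particular each edge of the walk is used at least twice.

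Each vertex of the walk is also visited at least twice. Indeed, if $i_u$ were visited only once, then only the steps $u-1$ and $u$ would touch it, and they would form a neighbouring pair. The summands are bounded uniformly in $N$, and there are $O(N^{(n-1)/2})$ walks with fewer than $n/2$ vertices. These contribute $O(N^{-3/2})$.

In the remaining walks, $n=2m\ge4$ and each of $m$ vertices is visited exactly twice, so four ends of steps meet at each vertex. A loop would take all four and the walk could never leave it, so there is no loop. Hence each vertex lies either on one edge used four times or on two edges used twice.

If some edge is used four times, it is the only edge at both of its endpoints, and $i=(a,b,a,b)$. Then $\pi$ is $1_4$ or $\omega_2$, as these are the only reduced partitions of $[4]$ without singletons. Otherwise the edges form a cycle of length $m$, and each block of $\pi$ consists of the two steps along one edge. As $\pi$ is reduced, the walk never turns back. So it goes twice around the cycle, and $\pi=\omega_m$.

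In both cases we are left to sum over $i=(a_1,\dots,a_m,a_1,\dots,a_m)$ with $a_1,\dots,a_m$ distinct. There are $N^m+O(N^{m-1})$ such walks. For $\omega_m$, each summand is $\prod_{u=1}^m\kappa_2(x_u,x_{u+m}^t)$ by \eqref{eq:cov}. For $1_4$, the summand is $k_4(x_1(1,2),x_2(2,1),x_3(1,2),x_4(2,1))$ when $a_1<a_2$ and its complex conjugate when $a_1>a_2$. The average of these is $\kappa_4'(x_1,x_2,x_3,x_4)$.
\end{proof}

\section{The Asymptotic Expansion of Mixed Moments}

\subsection{Comparison with a Gaussian family}

Replace each $W_j$ by a Gaussian Wigner matrix with the same $\sigma^2$ and $r^2$ and with diagonal variance $\sigma^2+r^2$, keeping the matrices independent. This is possible because $|r^2|\le\sigma^2$: give the off-diagonal entries independent real and imaginary parts with variances $(\sigma^2\pm r^2)/2$. The new family has the same $\kappa_2$, and has $\kappa_2'=\kappa_4'=0$. We write $\phi_N^G$ and $T_\pi^G$ for its versions of $\phi_N$ and $T_\pi$.

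For a crossing partition we put $\kappa_\pi=\partial\kappa_\pi=0$. We also put $\kappa_\varnothing=1$ and $\partial\kappa_\varnothing=0$.

\begin{lemma}\label{lem:compare}
For every $\pi\in\PP(n)$,
\[
T_\pi^G=\kappa_\pi+O(N^{-1}),\qquad T_\pi-T_\pi^G=N^{-1}\partial\kappa_\pi+O(N^{-3/2}).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that $\pi$ has a neighbouring pair, with letters $x,y$. Then $\pi$ is non-crossing if and only if $\hat\pi$ is, so
\[
\kappa_\pi=\kappa_2(x,y)\,\kappa_{\hat\pi},\qquad
\partial\kappa_\pi=\kappa_2(x,y)\,\partial\kappa_{\hat\pi}+\kappa_2'(x,y)\,\kappa_{\hat\pi}.
\]
Lemma~\ref{lem:remove} and \eqref{eq:two} give the matching identities
\[
T_\pi^G=\phi_N^G(xy)\,T^G_{\hat\pi},\qquad
T_\pi-T_\pi^G=\phi_N(xy)\,(T_{\hat\pi}-T^G_{\hat\pi})+N^{-1}\kappa_2'(x,y)\,T^G_{\hat\pi}.
\]
Both $\phi_N(xy)$ and $\phi_N^G(xy)$ are $\kappa_2(x,y)+O(N^{-1})$, so the claims pass from $\hat\pi$ to $\pi$.

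Now let $\pi$ be reduced. For $\kappa_\pi$ or $\partial\kappa_\pi$ to be non-zero, $\pi$ must be non-crossing, with one block $B$ of size $2$ or $4$ and all other blocks pairs. A non-empty gap between cyclically consecutive points of $B$ would carry a non-crossing pairing, and so contain a neighbouring pair. Hence $B=[n]$, and $\pi=1_4$ because $1_2$ is not reduced. Thus for reduced $\pi$ we have $\kappa_\pi=0$, while $\partial\kappa_\pi$ is $\kappa_4'(x_1,\dots,x_4)$ for $\pi=1_4$ and zero otherwise. Both claims follow by applying Lemma~\ref{lem:reduced} to the two families.
\end{proof}

\subsection{The Gaussian family and the annular term}

\begin{lemma}\label{lem:gauss}
\[
\phi_N^G(x_1\cdots x_n)=\sum_{\pi\in\NC(n)}\kappa_\pi+\frac1N\sum_{\rho\in S^\delta_{\NC}(n,-n)}\kappa_{\rho/2}+O(N^{-2}).
\]
\end{lemma}

\begin{proof}
For the Gaussian family only pairings $\pi$ contribute in \eqref{eq:T}, and the third term of \eqref{eq:cov} is absent. Expand the product by choosing one of the first two terms for each $\{u,v\}\in\pi$. Record the first choice as $(u,v)(-u,-v)$ and the second as $(u,-v)(-u,v)$. The records are exactly the pairings $\rho$ of $[\pm n]$ for which $\rho\delta$ is also a pairing, and the coefficient attached to $\rho$ is $\kappa_{\rho/2}$.

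Put $f(u)=i_u$ and $f(-u)=i_{u+1}$. The tuples $i$ then become the functions $f:[\pm n]\to[N]$ that are constant on the pairs $(-u,u+1)$ of $\gamma\delta\gamma^{-1}$. The chosen indicators say that $f$ is also constant on the pairs of $\delta\rho$. The union of two pairings is a collection of alternating circuits, and each circuit yields two cycles of their product. Here the product is $\Gamma\rho$, so there are $N^{\#(\Gamma\rho)/2}$ such functions. Since $\rho=\rho^{-1}$, we obtain
\[
\phi_N^G(x_1\cdots x_n)=\sum_\rho\kappa_{\rho/2}\,N^{e(\rho)},\qquad e(\rho)=\tfrac12\#(\rho^{-1}\Gamma)-\tfrac n2-1.
\]

If no pair of $\rho$ has both signs, then $\rho=\pi\delta\pi\delta$, so $\kappa_{\rho/2}=\prod_{\{u,v\}\in\pi}\kappa_2(x_u,x_v)$ and $\#(\rho^{-1}\Gamma)=2\#(\pi^{-1}\gamma)$. Formula \eqref{eq:euler} for $\pi,\gamma$ gives $e(\rho)=-2g$, with $g=0$ exactly when $\pi$ is non-crossing. If some pair has both signs, \eqref{eq:euler} for $\rho,\Gamma$ gives $e(\rho)=-1-g$, with $g=0$ exactly when $\rho\in S^\delta_{\NC}(n,-n)$. This proves the lemma, since the terms in its statement vanish unless $\pi$ or $\rho$ is a pairing.
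\end{proof}

\begin{proof}[Proof of the expansion and of Theorem~\ref{thm:main}$(i)$]
Sum the second formula of Lemma~\ref{lem:compare} over $\pi$ and add Lemma~\ref{lem:gauss}. This gives the expansion of $\phi_N$ on words, with $\phi$ and $\phi'$ equal to the right-hand sides of \eqref{eq:mc}. Each $\phi_N$ is unital, tracial and $t$-invariant. So $\phi$ and $\phi'$ are tracial and $t$-invariant, with $\phi(1)=1$ and $\phi'(1)=0$. The equations \eqref{eq:mc} for letters determine the cumulants of letters recursively, so these cumulants are the listed values.
\end{proof}

\section{Wick products and freeness}

From here on a word $M$ is always non-empty.

\begin{notation}
For a word $M=y_1\cdots y_d$ let
\[
[M]_N=\sum_S M_S\prod_{\{u,u+1\}\in S}\big(-\phi_N(y_uy_{u+1})\big).
\]
Here $S$ runs over all sets of disjoint pairs $\{u,u+1\}$ with $1\le u<d$, and $M_S$ is the product of the letters not covered by $S$, in their original order. By \eqref{eq:two}, $[M]_N$ is a polynomial in $1/N$. Its constant term $[M]$ is the usual free Wick product. Note that $[M]^t=[M^t]$.
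\end{notation}

Let $M_1,\dots,M_p$ be words, with $M_1\cdots M_p=x_1\cdots x_n$. Call $\{u,u+1\}$, $u<n$, an \emph{internal pair} if both positions belong to the same $M_l$. For a set $S$ of disjoint internal pairs, Lemma~\ref{lem:remove} shows that the corresponding term of $\phi_N([M_1]_N\cdots[M_p]_N)$ is $(-1)^{|S|}\sum_{\pi\supseteq S}T_\pi$. By inclusion-exclusion,
\begin{equation}\label{eq:wick}
\phi_N\big([M_1]_N\cdots[M_p]_N\big)=\sum_{\substack{\pi\in\PP(n)\\ \text{no block is an internal pair}}}T_\pi .
\end{equation}

\begin{lemma}\label{lem:wick}
$(a)$ Suppose that for each $l<p$ we have $\kappa_2(x,y)=0$, where $x$ is the last letter of $M_l$ and $y$ is the first letter of $M_{l+1}$. Then $\phi([M_1]\cdots[M_p])=0$. In particular $\phi([M])=0$.

\smallskip\noindent
$(b)$ $\phi([y_1\cdots y_d]\,[z_1\cdots z_e]^t)$ equals $\prod_{u=1}^d\kappa_2(y_u,z_u^t)$ if $d=e$, and is zero otherwise.
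\end{lemma}

\begin{proof}
Let $N\to\infty$ in \eqref{eq:wick}. By Lemma~\ref{lem:compare}, $T_\pi\to\kappa_\pi$, so only non-crossing pairings remain. Each pair of such a pairing equals or encloses a pair $\{u,u+1\}$ with $u<n$. This pair is not internal, so it joins the end of one word to the start of the next. This proves $(a)$. When $p=2$, it follows that every pair joins $M_1$ to $M_2$. So the two lengths agree and the pairs are nested, which proves $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$ and $(iii)$]
The element $[M]$ is centred, and differs from $M$ by terms of lower degree in the same letters. So the centred elements of the unital algebra generated by any set of letters are spanned by the Wick products of words in those letters. As $\kappa_2$ vanishes on letters of different colours, Lemma~\ref{lem:wick}$(a)$ shows that the $\cA_j$ are free. If $r^2=0$ for every $W_j$, then $\kappa_2$ vanishes on any two distinct letters, and the same argument gives $(iii)$.

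It remains to check \eqref{eq:rule} for $a_l=[M_l]$, where $M_l$ has colour $j_l$ and the colours are cyclically alternating. We compare the coefficients of $1/N$ in \eqref{eq:wick}.

Let $b_l\in\cA_{j_l}$ be the coefficient of $1/N$ in $[M_l]_N$. By traciality, the coefficient on the left of \eqref{eq:wick} is
\[
\phi'(a_1\cdots a_p)+\sum_{l=1}^p\phi(b_l\,a_{l+1}\cdots a_p\,a_1\cdots a_{l-1}).
\]
Writing $b_l$ as a centred element plus a scalar, we see from freeness that each term of the sum is zero.

On the right, independence gives $T_\pi=0$ whenever a block contains two colours. This disposes of $1_4$, and of every partition having a neighbouring pair that is not internal. What remains is the sum over the reduced partitions other than $1_4$, so Lemma~\ref{lem:reduced} yields
\begin{equation}\label{eq:spoke}
\phi'(a_1\cdots a_p)=
\begin{cases}
\prod_{u=1}^m\kappa_2(x_u,x_{u+m}^t)&\text{if }n=2m,\\
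0&\text{if $n$ is odd.}
\end{cases}
\end{equation}
(For $n=2$ both sides are zero.)

Suppose that $p=2q$ and that $M_l$ and $M_{l+q}$ have equal length for each $l\le q$. Then \eqref{eq:spoke} is \eqref{eq:rule}, by Lemma~\ref{lem:wick}$(b)$. In every other case the right side of \eqref{eq:rule} is zero, by the same lemma, and we claim that \eqref{eq:spoke} is zero too. If it were not, the rotation $u\mapsto u+m$ would preserve colours. It would then preserve the set of positions at which the colour changes, and these are the starting positions of the $M_l$. This forces $p=2q$, with $M_l$ carried onto $M_{l+q}$, which is the case already treated.
\end{proof}

\section{Concluding Remarks}

\begin{remark}
The fourth moment of one matrix shows each kind of term. Each of the two non-crossing pairings contributes exactly $\phi_N(w^2)^2=(\sigma^2+(s^2-\sigma^2)/N)^2$. To order $1/N$, the partitions $\omega_2$ and $1_4$ contribute $r^4/N$ and $(\E|W_{12}|^4-2\sigma^4-r^4)/N$. Hence $\phi'(w^4)=4s^2\sigma^2-6\sigma^4+\E|W_{12}|^4$.
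\end{remark}

\begin{remark}
The error term in Theorem~\ref{thm:main} cannot be improved in general, since $\E[\tr W^3]=N^{-3/2}\,\E[W_{11}^3]$. For words of odd length, the $O(N^{-2})$ in \cite[Eq.~(3.6)]{gm} should therefore read $O(N^{-3/2})$. This has no effect on the theorem proved there.
\end{remark}

\end{document}
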